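\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Standing waves of counter-rotating vortex filaments: global branches, arbitrary distances and large amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of \cite{KMD}, the separation of two counter-rotating vortex filaments obeys a beam equation whose constant solutions are straight pairs. Garc\'{\i}a-Azpeitia found local branches of standing waves that bifurcate at a nowhere dense set of distances. We prove that branches with fixed rational frequency bifurcate at a dense set of distances, and that they satisfy a global alternative. We also prove that every straight pair is a limit of standing waves with the same mean distance. Finally, at every distance the amplitudes of standing waves are dense in the whole range between the straight pair and collision.
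\end{abstract}

\section*{Introduction}

Klein, Majda and Damodaran \cite{KMD} reduced the motion of almost parallel vortex filaments to a system of Schr\"{o}dinger equations. In this system two filaments with opposite circulations can collide in finite time \cite{BFM}. We study how large the set of their periodic, collision-free motions is.

The separation $w(t,s)\in\mathbb{C}$ of the filaments at height $s$ solves
\begin{equation}
\partial_t^2w=-\partial_s^4w+\partial_s^2\left(|w|^{-2}w\right).\label{EQ}
\end{equation}
A constant $w=a>0$ is a straight pair in uniform translation. Given $k_0\in\mathbb{N}$ and $\nu\in(0,1)$, a \emph{standing wave of type} $(k_0,\nu)$ is a solution
\begin{equation}
w(t,s)=a\left(1-v(\nu k_0^2t,k_0s)\right),\qquad a>0,\label{SW}
\end{equation}
where $v<1$ is a real $C^4$ function, even and $2\pi$-periodic in each variable, with zero mean in $s$. We call $a$ the \emph{mean distance} and $\max v=1-a^{-1}\min w$ the \emph{amplitude}. Amplitude $0$ is the straight pair, and amplitude $1$ would be a collision. Space-time averages are denoted by $\av{\cdot}$.

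The main theorem of Garc\'{\i}a-Azpeitia \cite{Ga} gives local branches of such waves at distances of the form $a_0^{-2}=2/q-1/(qk_0)^2$. In our notation they have $\nu=1-1/N$ with $N=qk_0^2$. Their global continuation is left open there because of a lack of compactness. Our first result allows every rational $\nu\in(0,1)$ and continues the branches.

\begin{theorem}
\label{T1}Let $k_0\in\mathbb{N}$ and let $\nu=p/q\in(0,1)$ be in lowest terms. Let $I$ be the component of $\R\setminus\frac2q\Z$ that contains $1-\nu^2$. A connected set of standing waves of type $(k_0,\nu)$ bifurcates from the straight pair at distance
\[
a_0=k_0^{-1}(1-\nu^2)^{-1/2}.
\]
It contains a sequence of nonconstant waves along which one of the following holds:
\begin{itemize}
\item[(a)] $\max_t\|\partial_sw(t,\cdot)\|_{L^2(0,2\pi)}\to\infty$;
\item[(b)] $\min w\to0$;
\item[(c)] $k_0^{-2}\av{w^{-2}}$ tends to a nonzero endpoint of $I$.
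\end{itemize}
\end{theorem}

These distances $a_0$ are dense in $(0,\infty)$. A compact branch that returns to the straight pairs, which the Rabinowitz alternative would allow, does not occur. The next two results hold at every distance, with no exceptional set.

\begin{theorem}
\label{T2}There is an absolute constant $C_0$ with the following property. For every $a>0$ and every integer $k_0\geq C_0/a$, there are rationals $\nu_n\to\sqrt{1-(k_0a)^{-2}}$ and analytic standing waves of type $(k_0,\nu_n)$ with mean distance exactly $a$, such that
\[
v_n=b_n\cos t\cos s+\Oh_{C^m}(b_n^2)\quad\text{for all }m,\qquad 0<b_n\to0.
\]
Each is joined to a straight pair by a continuous curve of standing waves of the same type.
\end{theorem}

\begin{theorem}
\label{T3}Let $0<\eta<1$.
\begin{itemize}
\item[(i)] There are $N_0$ and a finite union of intervals $J\subset(0,1)$, of length greater than $1-\eta$, such that for all integers $N\geq N_0$ and $k_0\geq1$ the amplitude takes every value in $J$ along finitely many continuous arcs of analytic standing waves of type $(k_0,1-1/N)$.
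\item[(ii)] There is $C_\eta$ such that, for every $a>0$, every integer $k_0\geq C_\eta/a$ and every $\beta\in[0,1]$, some analytic standing wave of type $(k_0,1-1/N)$, for a suitable $N$, has mean distance exactly $a$ and amplitude within $\eta$ of $\beta$.
\end{itemize}
\end{theorem}

In particular, at any mean distance there are smooth periodic motions in which the filaments come as close to each other as we wish.

We do not exclude alternative (c), a resonance with modes of arbitrarily high wave number, and it may be reached at small amplitude. The same resonance is one source of the gaps in $J$. We do not claim that the arcs of Theorem \ref{T3} are connected to each other or to the branch of Theorem \ref{T1}.

Besides \cite{Ga}, the closest work is that of Craig and Garc\'{\i}a-Azpeitia \cite{CG}, who obtain local branches of fixed period for $n+1$ filaments at a similar sequence of parameters. For co-rotating filaments, Cantor families of small standing waves are constructed in \cite{CGY} by a Nash-Moser method. Global bifurcation is known for traveling waves, which solve an ordinary differential equation \cite{GI,Ga}. We know of no earlier result for standing waves of (\ref{EQ}) beyond small amplitude, or at an arbitrary distance.

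We borrow several ideas. Fixing a rational frequency and selecting a maximal lattice point follows \cite{Ki,Ga}. The separation of singular sites comes from Craig and Wayne \cite{CW}. Continuing nondegenerate solutions of an infinite-dimensional bifurcation equation is the method of \cite{BP,BB} for completely resonant equations, and the splitting in Lemma \ref{tail} is as in \cite{BB}. Analytic continuation inside a cone is due to Dancer, Buffoni and Toland \cite{Da,BT}.

Each theorem rests on one observation. First, the linearization at a solution of any size is Fredholm as long as the single number $k_0^{-2}\av{w^{-2}}$ avoids $\frac2q\Z$. Second, a counting argument produces rational frequencies whose local branches are long enough to reach a prescribed distance. Third, the limit problem as $\nu\to1$ preserves positivity of Fourier coefficients, and this forces its first branch to approach collision.

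Section 1 fixes the notation and describes the spectrum. Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3. For Theorem \ref{T3}, the limit problem is solved in Section 4 and its solutions are continued to the full equation in Section 5.

\section{Setting the problem}

With the normalization of \cite{Ga}, the difference $w$ and the sum $\tilde w$ of the positions of the filaments satisfy
\[
\partial_tw=i\partial_s^2\tilde w,\qquad\partial_t\tilde w=i\left(\partial_s^2w-|w|^{-2}w\right).
\]
A standing wave gives a solution of this system with $\tilde w=-i\partial_s^{-2}\partial_tw-ic(t)$, where $c'$ is the mean in $s$ of $1/w$. Thus it suffices to study (\ref{EQ}).

We write $v=\sum v_{j,k}e^{i(jt+ks)}$ on the torus $T^2$. A \emph{site} is a point $(j,k)\in\Z^2$ with $k\neq0$, and $P$ is the Fourier projection on the sites. Distances between sites are measured in the norm $|j|+|k|$. Substituting (\ref{SW}) in (\ref{EQ}) gives $\nu^2\partial_t^2v+\partial_s^4v=-\e\partial_s^2f(v)$, that is,
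\begin{equation}
Av=\e Pf(v),\qquad f(v)=\frac{v}{1-v},\qquad\e=(k_0a)^{-2}.\label{A}
\end{equation}
Here $A$ is the multiplier with eigenvalues $\alpha_{j,k}=k^2-\nu^2j^2/k^2$. In terms of $\tau_{j,k}=2(k^2-\nu|j|)$,
\begin{equation}
\alpha_{j,k}=\tau_{j,k}-\frac{\tau_{j,k}^2}{4k^2}=\frac{\tau_{j,k}}2\left(1+\frac{\nu|j|}{k^2}\right),\qquad|\tau_{j,k}|\leq2|\alpha_{j,k}|.\label{tau}
\end{equation}
If $q\nu\in\Z$, then $\tau_{j,k}\in\frac2q\Z$. In that case nonzero eigenvalues have modulus at least $1/q$, and a compact set disjoint from $\frac2q\Z$ contains $\alpha_{j,k}$ for only finitely many sites.

Put $\lambda=\alpha_{1,1}=1-\nu^2$, $D=A/\lambda$ and $\kappa=\e/\lambda$. Then (\ref{A}) reads
\begin{equation}
Dv=\kappa Pf(v).\label{D}
\end{equation}
The eigenvalues $d_{j,k}$ of $D$ equal $k^2$ on the \emph{parabola} $|j|=k^2$. The \emph{singular sites} form the set
\[
S_M=\{(j,k):k\neq0,\ |j|\neq k^2,\ |d_{j,k}|\leq M\}.
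\]

\begin{lemma}
\label{sep}Let $M,\ell\in\mathbb{N}$. If $\nu$ is close enough to $1$, then $|k|>\ell$ on $S_M$, and distinct sites of $S_M$ are at distance greater than $\ell$.
\end{lemma}

\begin{proof}
On $S_M$ we have $|k^2-\nu|j||\leq M\lambda$, and we may assume $M\lambda<\nu/2$. If $|k|\leq\ell$, then $|j|\leq(\ell^2+1)/\nu$, so $|k^2-|j||\leq M\lambda+(1-\nu)|j|<1$ for $\nu$ near $1$. This is impossible off the parabola. Hence $|k|>\ell$ and $|j|\geq k^2-1>\ell$.

If $(j,k),(j',k')\in S_M$ are within distance $\ell$, their corresponding coordinates therefore have the same signs. Moreover $|k^2-k'^2|\leq\ell+1<|k|+|k'|$, so $k=k'$. Then $\nu|j-j'|\leq2M\lambda<\nu$, so $j=j'$.
\end{proof}

For $\sigma\geq0$, let $W_\sigma$ be the Banach algebra of functions that are even in each variable and have finite norm
\[
\|v\|_\sigma=\sum|v_{j,k}|e^{\sigma(|j|+|k|)}.
\]
The map $f(v)=\sum_{n\geq1}v^n$ is analytic on its open unit ball. If $\sigma>0$ and $\kappa>0$, a real solution $v=Pv$ of (\ref{D}) in this ball gives an analytic standing wave. We set $g(v)=f(v)-v$ and $\phi_k=\cos k^2t\cos ks$. Note that $\av{\phi_k^2}=1/4$, $\av{\phi_1^3}=0$ and $\av{\phi_1^4}=9/64$.

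\section{The global bifurcation}

In this section $\nu=p/q$ and $I$ are as in Theorem \ref{T1}. The interval $I\subset(0,\infty)$ is well defined, since $q\lambda=q-p^2/q$ is not an integer. Let $Y$ be the space of real functions in $PH^6(T^2)$ that are even in each variable, and let $X=\{v\in Y:Av\in Y\}$ with the graph norm. We use
\[
\mu=\e\av{f'(v)}=k_0^{-2}\av{w^{-2}}
\]
as the parameter. Jensen's inequality gives $\e\leq\mu$. Equation (\ref{A}) becomes $F=0$ for the smooth map
\[
F(\mu,v)=Av-\frac{\mu}{\av{f'(v)}}Pf(v)\in Y
\]
on the convex open set $U=I\times\{v\in X:\max v<1\}$. Let $\Sigma$ be the closure in $U$ of the zeros with $v\neq0$. Let $\mathcal{C}$ be the component of $\Sigma\cup\{(\lambda,0)\}$ that contains $(\lambda,0)$.\medskip

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{noncompact} below shows that $\mathcal{C}$ is not compact. In particular it is not a point, so $(\lambda,0)$ is a bifurcation point. The points $(\mu,0)$ of $\mathcal{C}$ lie at eigenvalues of $A$, which are isolated in $I$. Hence the zeros with $v\neq0$ are dense in $\mathcal{C}$. By Proposition \ref{compact}, along some sequence of them $\max_t\|\partial_sv\|_{L^2}\to\infty$, or $\max v\to1$, or $\mu$ tends to an endpoint of $I$. The first case gives (a), because $\e\leq\sup I$ bounds $a$ from below.

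Every eigenvalue of $A$ satisfies $\alpha^2\geq\alpha/q$. So for a zero with $v\neq0$,
\[
\frac{\e}{q}\av{vf(v)}=\frac1q\av{vAv}\leq\av{(Av)^2}\leq\e^2\av{f(v)^2}\leq\frac{\e^2\av{vf(v)}}{1-\max v}.
\]
Since $\av{vf(v)}>0$, we obtain $1-\max v\leq q\e\leq q\mu$ and
\[
\min w=\frac{1-\max v}{k_0\sqrt\e}\leq\sqrt{q(1-\max v)}.
\]
Thus each of $\max v\to1$ and $\mu\to0$ gives (b). The remaining case is (c).
\end{proof}

\begin{remark}
If $\nu=1-1/N$, then $I=(0,2/N)$. By (\ref{tau}), an eigenvalue in $I$ has $\tau_{j,k}=2/N$ and equals $2/N-(Nk)^{-2}$. So $\lambda$ is simple, and near $(\lambda,0)$ the set $\mathcal{C}$ is the Crandall-Rabinowitz curve. For $N$ divisible by $k_0^2$, this is the curve found in \cite{Ga}.
\end{remark}

The following estimate replaces the missing compactness. No parity is assumed in it.

\begin{lemma}
\label{est}Let $V\in C(T^2;\R)$ with $\av{V}\notin\frac2q\Z$. There is $C$ such that
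\[
\|h\|_{L^2}\leq C\left(\|Ah-PVh\|_{L^2}+\|h\|_{H^{-1}}\right)
\]
for all real $h\in PL^2$ with $Ah\in L^2$. One constant serves for all potentials uniformly close to $V$.
\end{lemma}

\begin{proof}
The last assertion follows from the first. If the first fails, there are $h_n\rightharpoonup0$ with $\|h_n\|=1$ and $Ah_n-PVh_n\to0$, all in $L^2$. Then $Ah_n$ is bounded. Let $h_n^+$ be the part of $h_n$ with $j\geq0$, so that $\|h_n^+\|^2\geq1/2$. Let $T=-2\partial_s^2+2i\nu\partial_t$, whose symbol is $2(k^2-\nu j)\in\frac2q\Z$. By (\ref{tau}), $Th_n^+$ is bounded.

Let $V_0(t)$ be the mean of $V$ in $s$, and let $\Theta(t)$ be a periodic solution of $2\nu\Theta'=\av{V}-V_0$. Then
\[
T-V_0=e^{i\Theta}\left(T-\av{V}\right)e^{-i\Theta}.
\]
So $T-V_0$ is self-adjoint on $PL^2$ and has a bounded inverse.

Let $E_M$ be the projection on the sites where the symbol of $T$ has modulus at most $M$. There are finitely many such sites for each $k$, and finitely many with $j<0$. We claim that, for fixed $M$, all three terms of
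\[
E_M(T-V_0)h_n^+=E_M(Ah_n-PVh_n)+E_M(Th_n^+-Ah_n)+E_M(Vh_n-V_0h_n^+)
\]
tend to zero. The first does by assumption. The second is a compact multiplier applied to $h_n$, since for $j\geq0$ its symbol has modulus at most $M^2/(4k^2)$.

In the third term we may replace $V$ by a trigonometric polynomial, and $h_n$ by its part on $|\tau_{j,k}|\leq M'$, with errors that are arbitrarily small uniformly in $n$. A mode $(j',k')$ of $V$ moves such a site to $(j+j',k+k')$. As $|k|\to\infty$, the symbol of $T$ at the new site tends to infinity if $j<0$, and equals $4kk'+\Oh(1)$ if $j\geq0$. So for large $|k|$ only the terms with $j\geq0$ and $k'=0$ survive $E_M$, and these cancel with $V_0h_n^+$. What remains is an operator of finite rank applied to $h_n$. The claim follows.

Finally, let $y_n=(T-V_0)^{-1}h_n^+$. Since $Ty_n$ is bounded, $\|y_n-E_My_n\|\leq C/M$. Therefore
\[
\tfrac12\leq\left((T-V_0)h_n^+,y_n\right)_{L^2}\leq C\|E_M(T-V_0)h_n^+\|+C/M.
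\]
Letting $n\to\infty$ and then $M\to\infty$ gives a contradiction.
\end{proof}

\begin{proposition}
\label{compact}Let $(\mu_n,v_n)$ be zeros of $F$. Suppose that $\mu_n$ stays in a compact subset of $I$, that $\sup_n\max v_n<1$, and that $\max_t\|\partial_sv_n\|_{L^2}$ is bounded. Then a subsequence converges in $U$.
\end{proposition}

\begin{proof}
The sequence $v_n$ is bounded in $L^\infty_tH^1_s$. By the equation, $\partial_t^2v_n$ is bounded in $L_t^\infty H_s^{-3}$, and so is $\partial_tv_n$, which vanishes at $t=0$. By interpolation and the Arzel\`{a}-Ascoli theorem, we may assume that $v_n$ converges uniformly and that $\mu_n$ converges. Then $\e_n$ converges, and $V_n=\e_nf'(v_n)$ converges uniformly to some $V$ with $\av{V}\in I$.

For a multi-index $|\beta|=6$ we have
\begin{equation}
(A-PV_n)\partial^\beta v_n=\e_nP\mathcal{N}_n,\label{diff}
\end{equation}
where $\mathcal{N}_n$ is a sum of terms $f^{(r)}(v_n)\partial^{\beta_1}v_n\cdots\partial^{\beta_r}v_n$ with $1\leq|\beta_i|\leq5$ and $\sum|\beta_i|=6$. We use the Gagliardo-Nirenberg inequality
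\begin{equation}
\|\nabla^iu\|_{L^{12/i}}\leq C\|u\|_{L^\infty}^{1-i/6}\|u\|_{H^6}^{i/6},\qquad1\leq i\leq5.\label{GN}
\end{equation}
Suppose that $\|v_n\|_{H^6}\to\infty$ along a subsequence. Applying (\ref{GN}) to $v_n-v_m$, with $m$ large and fixed, gives $\|\nabla^iv_n\|_{L^{12/i}}=o(\|v_n\|_{H^6}^{i/6})$. By H\"{o}lder's inequality, $\|\mathcal{N}_n\|_{L^2}+\|v_n\|_{H^5}=o(\|v_n\|_{H^6})$. This contradicts Lemma \ref{est} applied to (\ref{diff}).

So $v_n$ is bounded in $H^6$. Now (\ref{GN}), applied to differences, shows that $v_n$ converges in $H^5$ and that $\mathcal{N}_n$ converges in $L^2$. Hence $(A-PV)\partial^\beta v_n$ converges in $L^2$. By Lemma \ref{est}, $v_n$ converges in $H^6$, and by the equation it converges in $X$.
\end{proof}

We use the global bifurcation theorem of Pejsachowicz and Rabier \cite{PR} in the form of \cite[Theorem 4.3]{SW}. Let $F$ be a $C^2$ map on a convex open set $U\subset\R\times X$, with $F(\mu,0)=0$ and with $\partial_vF$ everywhere Fredholm of index zero. Assume the Crandall-Rabinowitz conditions at $(\mu_*,0)$: the kernel of $\partial_vF$ is spanned by one vector $\xi$, and $\partial_\mu\partial_vF\,\xi$ is not in the range of $\partial_vF$. Then $(\mu_*,0)$ lies in the closure of the zeros with $v\neq0$, and its component in that closure either is not compact or contains another point $(\mu',0)$.

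\begin{proposition}
\label{noncompact}The set $\mathcal{C}$ is not compact.
\end{proposition}

\begin{proof}
Up to an operator of rank one, $\partial_vF$ equals $A-PV$, where $V=\e f'(v)\in H^6$ and $\av{V}=\mu\in I$. For $|\beta|\leq6$ the commutator $[\partial^\beta,V]$ is bounded from $H^5$ to $L^2$. Lemma \ref{est}, applied to $\partial^\beta h$, gives
\[
\|h\|_X\leq C\left(\|(A-PV)h\|_{Y}+\|h\|_{H^5}\right).
\]
So $\partial_vF$ is semi-Fredholm, and its index is constant on $U$. The index is zero because $\partial_vF(\mu,0)=A-\mu$ is invertible when $\mu\in I$ is not an eigenvalue. The same argument applies in each invariant subspace of functions with sites in a lattice $j_*\Z\times k_*\Z$.

Suppose that $\mathcal{C}$ is compact. Then the set
\[
\Lambda=\{(j,k):j\geq0,\ k\geq1,\ (\alpha_{j,k},0)\in\mathcal{C}\}
\]
is finite, and it contains $(1,1)$. Let $k_*$ be the largest $k$ that occurs in $\Lambda$. Put $j_*=0$ if $(0,k_*)\in\Lambda$, and otherwise let $j_*$ be the largest $j$ with $(j,k_*)\in\Lambda$. Then $(j_*,k_*)$ is the only point of $\Lambda$ in $j_*\Z\times k_*\Z$.

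In the corresponding subspace, $\mu_*=\alpha_{j_*,k_*}$ is a simple eigenvalue. The Crandall-Rabinowitz conditions hold because $\partial_vF(\mu,0)=A-\mu$. The component through $(\mu_*,0)$ in this subspace is a closed subset of $\mathcal{C}$, hence compact. It therefore contains a point $(\mu',0)$ with $\mu'\neq\mu_*$. But then $\mu'$ is an eigenvalue in the subspace, which gives a second point of $\Lambda$ in the lattice.
\end{proof}

\section{The Lyapunov-Schmidt reduction}

We now fix $\e$ and choose the frequency.\medskip

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\bar\nu$ and $K$ be the constants of Proposition \ref{local}, and let $\e_0$ be given by Proposition \ref{count} for $K+1$. Choose $C_0$ so that $k_0a\geq C_0$ implies $\e<\e_0$ and $\sqrt{1-\e}>\bar\nu$. The frequencies of Proposition \ref{count} satisfy $0<\lambda-\e\to0$, and $|\alpha_{j,k}-\lambda|\geq K(\lambda-\e)$ at all sites other than $(\pm1,\pm1)$. Proposition \ref{local} applies to all but finitely many of them and gives the required curves.
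\end{proof}

\begin{proposition}
\label{local}There are $\bar\nu<1$ and $K\in\mathbb{N}$ with the following property. Suppose that $\bar\nu<\nu<1$, that $0<K(\lambda-\e)\leq\lambda$, and that
\[
|\alpha_{j,k}-\lambda|\geq K(\lambda-\e)\quad\text{at all sites other than }(\pm1,\pm1).
\]
Then (\ref{A}) has a continuous curve of real solutions $(\e(b),v(b))$, $0\leq b\leq b_*$, with $\e(0)=\lambda$, $\e(b_*)=\e$ and $b_*^2\leq2(1-\e/\lambda)$. Moreover $\|v(b)-b\phi_1\|_1\leq Cb^2$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
We work in $W_1$ with complex coefficients, and all implied constants are absolute. Put $\gamma=K(1-\e/\lambda)\leq1$, and let $\kappa$ be a complex parameter with $|\kappa-1|\leq\gamma/2$. Let $S=S_2$, and let $\mathcal{R}$ be the set of sites outside $S$ other than $(\pm1,\pm1)$. The corresponding projections satisfy
\[
\|(D-\kappa)^{-1}\Pi_{\mathcal{R}}\|\leq2,\qquad\|(D-\kappa)^{-1}\Pi_S\|\leq2/\gamma.
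\]
Write $v=b\phi_1+y+z$, with $y$ supported on $S$ and $z$ on $\mathcal{R}$. The equation is $(D-\kappa)v=\kappa Pg(v)$.

For $(b,y)$ in a ball of absolute radius, the contraction principle solves
\begin{equation}
z=\kappa(D-\kappa)^{-1}\Pi_{\mathcal{R}}g(b\phi_1+y+z).\label{z}
\end{equation}
The solution is holomorphic in $(b,y,\kappa)$, and $z=\Oh((|b|+\|y\|)^2)$. Let $\Psi(b,y)=\Pi_Sg(b\phi_1+y+z)$.

Take $\bar\nu$ so that Lemma \ref{sep} holds with $M=2$ and $\ell=4$. Then $\Pi_S\phi_1^2=0$ and $\Pi_S(\phi_1y)=0$, so $\Psi=\Pi_Sy^2+\Oh((|b|+\|y\|)^3)$. Also, when $y=0$, induction in (\ref{z}) shows that the coefficients of $b^n$ in $z$ and in $g(v)$ contain only modes with $|k|\leq n$. Since $|k|\geq5$ on $S$, Cauchy's estimates give, on a smaller absolute ball,
\[
\Psi(b,0)=\Oh(|b|^5),\qquad\partial_y\Psi=\Oh(|b|^2+\|y\|).
\]

Let $b\geq0$ and $b^2\leq2\gamma/K$. On the ball $\|y\|\leq b^3$, the map $y\mapsto\kappa(D-\kappa)^{-1}\Psi$ has size $\Oh(b^3/K)$ and Lipschitz constant $\Oh(1/K)$. For large $K$ it has a unique fixed point, which is continuous in $(b,\kappa)$ and holomorphic in $\kappa$.

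The sites of $P\phi_1^2$ are $(0,\pm2)$ and $(\pm2,\pm2)$, where $d_{j,k}\geq3/\lambda$. Hence $y+z=\Oh(\lambda b^2+b^3)$. The remaining equation, divided by $b$, is
\[
1-\kappa=\Phi(b,\kappa):=\frac{4\kappa}{b}\av{\phi_1g(v)}=\kappa b^2\left(\frac9{16}+\Oh(\lambda+b)\right).
\]
For $\bar\nu$ near $1$ and $K$ large we have $|\Phi|\leq b^2\leq2\gamma/K$. So $|\partial_\kappa\Phi|\leq8/K$ on the disc $|\kappa-1|\leq\gamma/4$, and $\kappa\mapsto1-\Phi$ is a contraction of this disc. Its fixed point $\kappa(b)$ is real and continuous, and $1-\kappa(b)\geq b^2/2$. Thus $\e(b)=\lambda\kappa(b)$ takes the value $\e$ at some $b_*$ with $b_*^2\leq2\gamma/K$.
\end{proof}

\begin{proposition}
\label{count}For each $K\in\mathbb{N}$ there is $\e_0>0$ with the following property. For every $\e\in(0,\e_0)$ there are rationals $\nu<\omega:=\sqrt{1-\e}$, arbitrarily close to $\omega$, such that
\[
|\alpha_{j,k}-\e|\geq K(\lambda-\e)\quad\text{at all sites other than }(\pm1,\pm1).
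\]
\end{proposition}

\begin{proof}
Let $\ell=10^6K$. We take $\e_0$ small in terms of $K$, fix $\e<\e_0$, and then let an integer $R$ tend to infinity. Put
\[
\theta=1-\omega,\qquad Q=R/\theta,\qquad\Delta=4\theta/Q,
\]
so that $\e=2\theta-\theta^2$ and $Q^2\Delta=4R$. For integers $r\in[R,2R]$ define
\[
q_r=\lfloor r/\theta\rfloor-1,\qquad\nu_r=1-r/q_r.
\]
The $q_r$ are distinct and lie in $[Q/2,2Q]$, and $\theta\leq r-\theta q_r<2\theta$. Hence $\nu_r\in[\omega-\Delta,\omega)$, and $\lambda-\e=\omega^2-\nu_r^2\leq2\Delta$.

Call $r$ \emph{admissible} if $\dist(r\theta/2,\Z)\geq1/4$. For small $\theta$ and large $R$, at least $R/3$ values of $r$ are admissible. Since $q_r\e/2=\theta q_r(1-\theta/2)$ is within $2\theta$ of $r-r\theta/2$, they satisfy
\begin{equation}
\dist\left(\e,\tfrac{2}{q_r}\Z\right)\geq\frac1{5Q}.\label{far}
\end{equation}
Call an admissible $r$ \emph{bad} if $|\alpha_{j,k}(\nu_r)-\e|<2K\Delta$ for some $(j,k)\neq(1,1)$ with $j\geq0$ and $k\geq1$. It suffices to show that fewer than $R/3$ values are bad.

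Consider such a site. For large $R$ we have $|\alpha_{j,k}|\leq2\e\leq2\lambda$. So the site lies in $S_2$, and $k>\ell$ by Lemma \ref{sep}. Also $|\tau_{j,k}|\leq4\e\leq1$, so (\ref{tau}) and (\ref{far}) give
\[
\frac1{5Q}\leq|\tau_{j,k}-\e|\leq\frac{8K\theta}{Q}+\frac1{4k^2}.
\]
If $80K\theta\leq1$, this forces $k\leq2\sqrt Q$. From $|k^2-\nu_rj|\leq2\e$ we get $k^2/2\leq j\leq8Q$ and
\[
|k^2-\omega j|\leq2\e+32\theta<1/4.
\]
Thus $k$ determines $j$, independently of $r$. On $[\omega-\Delta,\omega)$ we have $|\partial_\nu\alpha_{j,k}|=2\nu j^2/k^2\geq k^2/4$. So the frequencies that are bad because of $k$ lie in an interval of length $16K\Delta/k^2$. Distinct values of $\nu_r$ differ by at least $1/(4Q^2)$. The number $n$ of distinct bad frequencies therefore satisfies
\[
n\leq\sum_{\ell<k\leq2\sqrt Q}\left(1+\frac{256KR}{k^2}\right)\leq2\sqrt Q+\frac{256KR}{\ell}.
\]

Different $r$ may give the same frequency. Let $m_1\leq\dots\leq m_n$ be the reduced denominators of the bad frequencies. The first $i$ of these fractions are $m_i^{-2}$ apart in an interval of length $\Delta$, so $m_i^2\geq(i-1)/\Delta$. The $i$-th fraction equals $\nu_r$ only if $m_i$ divides $q_r$, which happens for at most $2Q/m_i$ values of $r$. Finally $m_1\to\infty$ as $R\to\infty$, because $[\omega-\Delta,\omega)$ shrinks to $\omega$ without containing it. So the number of bad $r$ is at most
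\[
\frac{2Q}{m_1}+4Q\sqrt{\Delta n}=o(R)+8\sqrt{Rn}\leq\left(128\sqrt{K/\ell}+o(1)\right)R<\frac R3.
\]
\end{proof}

\section{The bifurcation equation}

As $\nu\to1$, each eigenvalue $d_{j,k}$ off the parabola tends to infinity in modulus. Let $\Pi$ be the projection on the sites of the parabola. Let $Z=\Pi W_0$ be the space of real series $v=\sum_{k\geq1}c_k\phi_k$, with norm $\|v\|_0=\sum|c_k|$. On $Z$ we have $D=-\partial_s^2$, and $D^{-1}$ is compact. Fix $\rho\in(0,1)$. The bifurcation equation in the limit $\nu\to1$ is
\[
G(\kappa,v):=v-\kappa D^{-1}\Pi f(v)=0,\qquad(\kappa,v)\in\mathcal{U}=\R\times\{\|v\|_0<\rho\}.
\]

\begin{definition}
A zero of $G$ is \emph{non-resonant} if $\partial_vG$ is invertible there and $m:=\kappa\av{f'(v)}$ is not an integer.
\end{definition}

We write $u\succeq u'$ if all Fourier coefficients of $u-u'$ are nonnegative. Sums and products preserve the cone $u\succeq0$, and $\max u=u(0,0)=\|u\|_0$ on it. Let $\mathcal{P}$ be the set of zeros of $G$ with $0<\kappa<1$, $v\succeq0$ and $c_1>0$.\medskip

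\begin{proof}[Proof of Theorem \ref{T3}]
Take $\rho=1-\eta/3$. Proposition \ref{curve} gives a curve $(\kappa(r),v(r))$, $r>0$, in $\mathcal{P}$ whose amplitude takes all values in $(0,\rho)$. By Proposition \ref{range}, each compact non-resonant arc of it is a uniform limit of continuous arcs of analytic solutions of (\ref{D}), with $\nu=1-1/N$ and the same $\kappa(r)$.

(i) Choose a compact arc on which the amplitude takes all values in $[\eta/4,1-\eta/2]$. It has finitely many resonant points. After removing small neighborhoods of them, we are left with finitely many compact non-resonant arcs. Their amplitudes fill intervals whose union has length greater than $1-\eta$. Shrink these intervals slightly and let $J$ be their union. For large $N$, the intermediate value theorem on the perturbed arcs gives (i).

(ii) Choose finitely many non-resonant points whose amplitudes come within $2\eta/3$ of every point of $[0,1]$. Around each, take a compact non-resonant arc on which the amplitude varies by less than $\eta/6$. For $N\geq N_0$ the perturbation changes the amplitude by less than $\eta/6$. By Proposition \ref{curve}, on each arc $\kappa$ fills an interval $[\kappa_1,\kappa_2]$ with $0<\kappa_1<\kappa_2$. On the perturbed arc, $\e$ then fills $[\kappa_1\lambda_N,\kappa_2\lambda_N]$, where $\lambda_N=2/N-1/N^2$. Since $\lambda_N\to0$ and $\lambda_{N+1}/\lambda_N\to1$, these intervals cover all sufficiently small values of $\e=(k_0a)^{-2}$.
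\end{proof}

\begin{lemma}
\label{tail}Let $\delta=(1-\rho)/3$. There are $\sigma>0$ and $n\in\mathbb{N}$ such that every zero of $G$ with $0\leq\kappa\leq1$ satisfies $\|v\|_\sigma\leq1-\delta$, and satisfies $v\succeq0$ if $c_1,\dots,c_n\geq0$. On these zeros, $v$ is continuous with values in $W_\sigma$.
\end{lemma}

\begin{proof}
Choose $n^2\geq2\delta^{-2}$, and then $\sigma>0$ with $\rho e^{\sigma(n^2+n)}\leq\rho+\delta$. Let $x=\sum_{k\leq n}c_k\phi_k$, and let $\Pi_{>n}$ be the part of $\Pi$ with $|k|>n$. On the ball of radius $1-\delta$ we have $\|f\|\leq\delta^{-1}$ and $\|f'\|\leq\delta^{-2}$. So
\[
y\mapsto\kappa D^{-1}\Pi_{>n}f(x+y)
\]
is a contraction of the ball of radius $\delta$, both in $W_0$ and in $W_\sigma$. The tail $v-x$ is a fixed point with $\|v-x\|_0\leq n^{-2}\delta^{-1}\leq\delta$. Hence it is the limit in $W_\sigma$ of the iterates of $0$, and it depends continuously on $(\kappa,x)$. If $x\succeq0$, all the iterates lie in the cone.
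\end{proof}

\begin{lemma}
\label{cone}The set $\mathcal{P}$ is open in the zero set of $G$, and its closure in $\mathcal{U}$ is contained in $\mathcal{P}\cup\{(1,0)\}$.
\end{lemma}

\begin{proof}
The power $\phi_1^{k^2}$ contains $\phi_k$ with a positive coefficient, because $k\leq k^2$ and $k\equiv k^2\pmod2$. On $\mathcal{P}$ we have $f(v)\succeq(c_1\phi_1)^{k^2}$, so every $c_k$ is positive. Openness now follows from Lemma \ref{tail}.

On $\mathcal{P}$, put $u=v-c_1\phi_1\succeq0$. Then $f(v)\succeq f'(u)c_1\phi_1\succeq\av{f'(u)}c_1\phi_1$. The equation for $c_1$ gives
\begin{equation}
\kappa\av{f'(v-c_1\phi_1)}\leq1.\label{key}
\end{equation}

Let $(\kappa,v)\in\mathcal{U}$ be a limit of points of $\mathcal{P}$. If $v=0$, then $\partial_vG=\mathrm{id}-\kappa D^{-1}$ is not invertible, so $\kappa=1$. If $v\neq0$, then $\kappa>0$. If moreover $c_1>0$, then $f(v)\succeq c_1\phi_1+c_1^3\phi_1^3$ gives $\kappa<1$, and the point lies in $\mathcal{P}$.

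It remains to exclude $v\neq0$ with $c_1=0$. Since $\av{v}=0$ and all $\av{v^i}\geq0$,
\[
\av{f'(v)}=1+\sum_{i\geq2}(i+1)\av{v^i}\geq1+3\av{vf(v)}.
\]
The equation gives $\sum k^2c_k^2=4\kappa\av{vf(v)}$. By the Cauchy-Schwarz inequality, $\sum_{k\geq2}k^{-2}\leq3/4$ and (\ref{key}),
\[
\|v\|_0^2\leq\tfrac34\sum k^2c_k^2=3\kappa\av{vf(v)}\leq1-\kappa.
\]
On the other hand,
\[
4\av{v^2}\leq\av{vDv}=\kappa\av{vf(v)}\leq\frac{\kappa\av{v^2}}{1-\|v\|_0},
\]
so $\|v\|_0\geq1-\kappa/4$. These two bounds are incompatible for $0<\kappa\leq1$.
\end{proof}

We use the analytic global bifurcation theorem \cite[Theorem 9.1.1]{BT}; see also \cite[Theorem 6]{CSV} for property (4) below. Let $G$ be real analytic on an open set $\mathcal{U}\supset\R\times\{0\}$, with $G(\kappa,0)=0$ and $\partial_vG$ Fredholm of index zero. Suppose that closed bounded sets of zeros are compact. Suppose also that the Crandall-Rabinowitz conditions hold at a trivial zero, and that $\kappa$ is not constant on the local curve. Then either half of that curve extends to a continuous curve of zeros $(\kappa(r),v(r))$, $r\geq0$, with these properties.
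\begin{itemize}
\item[(1)] The parameters at which $\partial_vG$ is not invertible have no accumulation point.
\item[(2)] Near each $r>0$, the curve is analytic after a homeomorphic change of parameter.
\item[(3)] If $r\neq r'$ give the same point and $\partial_vG$ is invertible there, then the curve is periodic and $r-r'$ is a multiple of its least period.
\item[(4)] If the curve is not periodic, it is unbounded or comes arbitrarily close to $\partial\mathcal{U}$.
\end{itemize}

\begin{proposition}
\label{curve}There is a continuous curve $(\kappa(r),v(r))$, $r\geq0$, that starts at $(1,0)$, lies in $\mathcal{P}$ for $r>0$, and has $\sup_r\|v(r)\|_0=\rho$. Each compact subinterval of $(0,\infty)$ contains finitely many resonant parameters, and $\kappa$ is not constant on any interval.
\end{proposition}

\begin{proof}
The Fredholm and compactness hypotheses hold because $D^{-1}$ is compact and $f$ is bounded for $\|v\|_0\leq\rho$. The Crandall-Rabinowitz conditions hold at $(1,0)$, with kernel spanned by $\phi_1$. On the local curve $v=b\phi_1+y$, where
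\[
y=\kappa(D-\kappa)^{-1}\Pi_{>1}g(b\phi_1+y),\qquad(1-\kappa)b=4\kappa\av{\phi_1g(v)}.
\]
The first equation is a contraction near $y=0$, and it preserves the cone if $b>0$. Since $\Pi\phi_1^2=0$, we have $y=\Oh(b^3)$. Hence $\av{f'(v)}=1+\frac34b^2+\Oh(b^3)$ and
\begin{equation}
\kappa=1-\tfrac9{16}b^2+\Oh(b^3),\qquad m=1+\tfrac3{16}b^2+\Oh(b^3).\label{exp}
\end{equation}
So the half $b>0$ lies in $\mathcal{P}$, and we extend it by the quoted theorem.

Suppose that the curve leaves $\mathcal{P}$. By Lemma \ref{cone} there is a first parameter $r_*>0$ at which it does so, and the point reached is $(1,0)$. By local uniqueness, as $r\uparrow r_*$ the curve runs along the initial half-branch. So the point with parameter $r$ also has a parameter $r'>0$, with $r'\to0$. By (1) and (3), the numbers $r-r'$ are eventually multiples of a fixed period. This is impossible, since they tend to $r_*$ and are smaller than $r_*$.

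Hence the curve stays in $\mathcal{P}$. It is bounded and not periodic, so (4) gives $\sup_r\|v(r)\|_0=\rho$.

By (2) and the identity theorem, the set of $r>0$ near which $m$ is constant is open and closed in $(0,\infty)$. By (\ref{exp}) it is empty. The same holds for $\kappa$. Using (2) again, the parameters with $m\in\Z$ do not accumulate in $(0,\infty)$. Together with (1), this proves the last assertion.
\end{proof}

\section{The range equation}

It remains to restore the sites off the parabola. For $\nu=1-1/N$ there are still infinitely many sites where $d_{j,k}$ is of order one. However, these sites are far apart, and their eigenvalues are close to integers.

\begin{proposition}
\label{range}Let $\Gamma\subset(0,\infty)$ be a compact interval of non-resonant parameters, and let $\sigma$ be as in Lemma \ref{tail}. For all large $N$, equation (\ref{D}) with $\nu=1-1/N$ and $\kappa=\kappa(r)$ has a real solution $v_N(r)\in PW_\sigma$. It is continuous in $r\in\Gamma$, and
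\[
\max_{r\in\Gamma}\|v_N(r)-v(r)\|_\sigma\to0\qquad(N\to\infty).
\]
\end{proposition}

\begin{proof}
All norms are those of $W_\sigma$, and all estimates are uniform in $r\in\Gamma$. Put $V=\kappa f'(v(r))$, so that $\av{V}=m$. Let $2\chi=\min_\Gamma\dist(m,\Z)>0$. The functions $V$ form a compact subset of $W_\sigma$, so their Fourier tails are uniformly small. On $\Pi W_\sigma$ the operator $\partial_vG=\mathrm{id}-D^{-1}\Pi V$ is an injective compact perturbation of the identity. Hence it has a uniformly bounded inverse.

Let $M$ be a large integer, to be fixed below. Let $S=S_M$, and let $\mathcal{R}$ be the set of sites outside $S$ and off the parabola. On $S$ we have $\tau_{j,k}=2n/N$ with an integer $|n|\leq2M$. By (\ref{tau}),
\[
d_{j,k}=n\,\frac{1-n/(2Nk^2)}{1-1/(2N)}=n+\Oh(M^2/N).
\]
So $|d_{j,k}-m|\geq\chi$ on $S$ when $N$ is large in terms of $M$. Let $B$ be the multiplier equal to $(d_{j,k}-m)^{-1}$ on $S$ and to $d_{j,k}^{-1}$ on all other sites. It is injective, and $B$ and $BD$ are bounded independently of $M$ and $N$. Equation (\ref{D}) is equivalent to
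\[
\mathcal{F}_N(u):=BDu-\kappa BPf(u)=0.
\]

Let $L=\mathcal{F}_N'(v(r))$, and split $h=h_{\mathcal{R}}+h_\Pi+h_S$. Then
\begin{align*}
\Pi_{\mathcal{R}}Lh&=h_{\mathcal{R}}-\left[B\Pi_{\mathcal{R}}Vh\right],\\
\Pi Lh&=\partial_vG\,h_\Pi-D^{-1}\Pi Vh_{\mathcal{R}}-\left[D^{-1}\Pi Vh_S\right],\\
\Pi_SLh&=h_S-B\Pi_SV(h_{\mathcal{R}}+h_\Pi)-\left[B\Pi_S(V-m)h_S\right].
\end{align*}
Without the bracketed terms this system is triangular, and its inverse is bounded independently of $M$ and $N$.

The first bracket has operator norm at most $\|V\|/M$. In the second, the sites of the parabola with $k^2>M$ contribute at most $\|V\|/M$. By Lemma \ref{sep}, the distance from $S$ to the other sites of the parabola tends to infinity with $N$. Their contribution is therefore bounded by a Fourier tail of $V$, and it tends to zero. The third bracket also tends to zero, because $V-m$ has zero average and the distance between distinct sites of $S$ tends to infinity. We fix $M$ large and conclude that $L$ is invertible, with $\|L^{-1}\|\leq C$, for all large $N$.

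Since $G(\kappa,v(r))=0$, we have
\[
\mathcal{F}_N(v(r))=-\kappa B(P-\Pi)f(v(r)).
\]
The operators $B(P-\Pi)$ are uniformly bounded, and their symbols tend to zero at each fixed site. As the functions $f(v(r))$ form a compact set, $\mathcal{F}_N(v(r))\to0$ uniformly.

Finally, $\|v(r)\|\leq1-\delta$, so the second derivative of $\mathcal{F}_N$ is uniformly bounded within distance $\delta/2$ of $v(r)$. For large $N$ the map
\[
h\mapsto h-L^{-1}\mathcal{F}_N(v(r)+h)
\]
is thus a contraction of a small ball that does not depend on $N$ or $r$. Its fixed point is continuous in $r$ and has norm $\Oh(\|\mathcal{F}_N(v(r))\|)$. We set $v_N(r)=v(r)+h$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} D. Bambusi, S. Paleari. Families of periodic solutions of resonant PDEs. \emph{J. Nonlinear Sci.} 11 (2001), 69--87.

\bibitem{BFM} V. Banica, E. Faou, E. Miot. Collision of almost parallel vortex filaments. \emph{Comm. Pure Appl. Math.} 70 (2017); arXiv:1507.00549.

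\bibitem{BB} M. Berti, P. Bolle. Cantor families of periodic solutions for completely resonant nonlinear wave equations. \emph{Duke Math. J.} 134 (2006), 359--419.

\bibitem{BT} B. Buffoni, J. Toland. \emph{Analytic Theory of Global Bifurcation.} Princeton University Press, 2003.

\bibitem{CSV} A. Constantin, W. Strauss, E. V\u{a}rv\u{a}ruc\u{a}. Global bifurcation of steady gravity water waves with critical layers. \emph{Acta Math.} 217 (2016), 195--262.

\bibitem{CG} W. Craig, C. Garc\'{\i}a-Azpeitia. Standing waves of fixed period for $n+1$ vortex filaments. \emph{J. Dynam. Differential Equations} 32 (2020), 1631--1640.

\bibitem{CGY} W. Craig, C. Garc\'{\i}a-Azpeitia, C.-R. Yang. Standing waves in near-parallel vortex filaments. \emph{Comm. Math. Phys.} 350 (2017); arXiv:1411.5105.

\bibitem{CW} W. Craig, C. E. Wayne. Newton's method and periodic solutions of nonlinear wave equations. \emph{Comm. Pure Appl. Math.} 46 (1993), 1409--1498.

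\bibitem{Da} E. N. Dancer. Global structure of the solutions of non-linear real analytic eigenvalue problems. \emph{Proc. London Math. Soc.} 27 (1973), 747--765.

\bibitem{Ga} C. Garc\'{\i}a-Azpeitia. Standing waves in a counter-rotating vortex filament pair. arXiv:1703.01546, corrected version of the printed article.

\bibitem{GI} C. Garc\'{\i}a-Azpeitia, J. Ize. Bifurcation of periodic solutions from a ring configuration in the vortex and filament problems. \emph{J. Differential Equations} 252 (2012); arXiv:1303.6312.

\bibitem{Ki} H. Kielh\"{o}fer. Bifurcation of periodic solutions for a semilinear wave equation. \emph{J. Math. Anal. Appl.} 68 (1979), 408--420.

\bibitem{KMD} R. Klein, A. Majda, K. Damodaran. Simplified equations for the interaction of nearly parallel vortex filaments. \emph{J. Fluid Mech.} 288 (1995), 201--248.

\bibitem{PR} J. Pejsachowicz, P. J. Rabier. Degree theory for $C^1$ Fredholm mappings of index 0. \emph{J. Anal. Math.} 76 (1998), 289--319.

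\bibitem{SW} J. Shi, X. Wang. On global bifurcation for quasilinear elliptic systems on bounded domains. \emph{J. Differential Equations} 246 (2009), 2788--2812.
\end{thebibliography}

\end{document}
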